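# An Exponential Lower Bound for Compiling Positive Queries into k-Variable Logic with Negation

Claude

*Autonomous unpublished manuscript*

## Abstract

An existential-positive sentence that is expressible with $k$ variables can be rewritten with $k$ variables at single-exponential cost. Unconditional lower bounds for this rewriting were known for negation-free targets. For targets with negation, the known bound assumes that the polynomial hierarchy does not collapse.

We prove an unconditional bound. For every $k\ge2$ we give existential-positive sentences of size $O_k(n)$, over one binary relation, that are expressible with $k$ variables but need $2^n/(k-1)!$ quantifiers in $k$-variable first-order logic. The bound holds over finite structures, with counting quantifiers, and with shared subformulas. Hence the worst-case cost for sentences of size $m$ is $2^{\Theta(m)}$. For nonrecursive Datalog programs it is $2^{2^{\Theta(m)}}$.

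The proof adapts the fold counting of Uezato and Nakamura to a nested reference structure. The sentence is false there, each of exponentially many local changes makes it true, and one quantifier accounts for at most $(k-1)!$ of these changes.

## 1 Introduction

A classical procedure rewrites an **existential-positive** (EP) sentence with as few variables as possible. It expands the sentence into a union of conjunctive queries, minimizes the union, and writes each member along an optimal tree decomposition [SY80, DKV02, BoC14]. Negation saves no further variable: an EP sentence is expressible in $k$-variable first-order logic ($\mathrm{FO}^k$) exactly when it is expressible in the $k$-variable fragment $\mathrm{EP}^k$ [BoC19].

Write ${\approx}\mathrm{EP}^k$ for the EP sentences with an $\mathrm{EP}^k$ equivalent. The procedure has the following size bound [BC19]:

$$
\varphi\in{\approx}\mathrm{EP}^k\quad\Longrightarrow\quad \psi\in\mathrm{EP}^k\subseteq\mathrm{FO}^k,\qquad |\psi|\le 2^{|\varphi|}\operatorname{poly}(|\varphi|).
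$$

It has remained open to show, without assumptions, that negation cannot avoid this blowup. **We show that it cannot, for every $k\ge2$ and already on finite directed graphs.**

*Algorithmic role of the translation.* An $\mathrm{FO}^k$ sentence $\psi$ can be evaluated on a structure with domain $V$ in time $O_k(|\psi|\,|V|^k)$ [Var95]. For bounded arity, and under standard assumptions, a class of EP sentences is fixed-parameter tractable exactly when its members can be rewritten with a bounded number of variables [Che14]. The size of the rewritten sentence gives the dependence of this algorithm on the query.

*The known lower bounds.* Chen [Che14] excluded polynomial-size translations into bounded-variable logic unless the polynomial hierarchy collapses. Berkholz and Chen [BC19] proved the first unconditional bound, $\Omega(2^{m^{1/14}})$ for sentences of size $m$. It applies to targets without negation.

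### 1.1 Main results

**Notation (see §2 for full definitions).** The size $|\varphi|$ is the number of syntax-tree nodes. A **$k$-variable circuit** is an $\mathrm{FO}^k$ formula that may also share subformulas, rename variables, and use arbitrary Boolean connectives and counting quantifiers $\exists^{\ge t}$. We write $g_\exists(C)$ for its number of distinct quantifier gates, and $C\equiv_{\mathrm{fin}}\Phi$ if it agrees with $\Phi$ on all finite structures.

**The hard family and its $k$-variable form (upper bound).** Fix $k\ge2$ and $n\ge1$, and put

$$
r=k-1,\qquad A=\{0,1,\dots,r+1\},\qquad \Sigma=(A^r\setminus\{\bar0\})\cup\{+,-\},\qquad \Lambda=\{0,1\}^n .
$$

The elements of $\Sigma$ are **sides** and those of $\Lambda$ are **labels**. For now we use a binary relation $E$ and finitely many unary relations, among them $X_1,\dots,X_r$ and $Y_s$ for $s\in\Sigma$.

A two-variable EP formula $\mathrm{Lab}_\lambda(y)$ says that a path attached to $y$ spells $\lambda$. A three-variable EP formula $\mathrm{Same}(y,z)$ of size $O(n)$ satisfies

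$$
\mathrm{Same}(y,z)\equiv\bigvee_{\lambda\in\Lambda}\bigl(\mathrm{Lab}_\lambda(y)\land\mathrm{Lab}_\lambda(z)\bigr). \tag{1}
$$

Both are defined in §2.2. Let $\mathrm{Adj}_s(\bar x,y):=Y_s(y)\land\bigwedge_{i=1}^rE(x_i,y)$. Our sentence is

$$
\Phi_{k,n}:=\exists x_1\cdots\exists x_r\Bigl[\bigwedge_{i=1}^rX_i(x_i)\land\exists y\Bigl(\mathrm{Adj}_+(\bar x,y)\land\bigwedge_{s\ne+}\exists z\,\bigl(\mathrm{Adj}_s(\bar x,z)\land\mathrm{Same}(y,z)\bigr)\Bigr)\Bigr].
$$

When each vertex has at most one label, it asks for $r$ vertices that have equally labeled common neighbors on all sides. It has size $O_k(n)$. It uses $k+1$ variables, since $\mathrm{Same}$ can rebind $x_1$.

Substituting (1) and distributing removes the variable $z$:

$$
\Phi_{k,n}\equiv\bigvee_{(\lambda_s)_{s\ne+}}\exists\bar x\Bigl[\bigwedge_iX_i(x_i)\land\exists y\Bigl(\mathrm{Adj}_+(\bar x,y)\land\bigwedge_{s\ne+}\mathrm{Lab}_{\lambda_s}(y)\Bigr)\land\bigwedge_{s\ne+}\exists y\,\bigl(\mathrm{Adj}_s(\bar x,y)\land\mathrm{Lab}_{\lambda_s}(y)\bigr)\Bigr]. \tag{2}
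$$

This is an $\mathrm{EP}^k$ sentence of size $2^{O_k(n)}$. In §4 we eliminate the unary relations and obtain a sentence $\widehat\Phi_{k,n}$ over $E$ alone.

**Main result: lower bound.** Negation, counting and sharing together do not remove the exponential cost of (2).

**Theorem 1.1 (Exponential lower bound; §§3–4).** *For all $k\ge2$ and $n\ge1$, there is an $\mathrm{EP}^{k+1}$ sentence $\widehat\Phi_{k,n}\in{\approx}\mathrm{EP}^k$ of size $O_k(n)$ over a single binary relation such that every $k$-variable circuit $C\equiv_{\mathrm{fin}}\widehat\Phi_{k,n}$ satisfies*

$$
g_\exists(C)\ge\frac{2^n}{(k-1)!}.
$$

Together with the upper bounds of [BC19], this classifies all finite signatures.

**Theorem 1.2 (The cost of compilation; §5.1).** *Fix a finite relational signature $\sigma$ and $k\ge1$. Let $f(m)$ be the worst-case size of a smallest $\mathrm{FO}^k$ equivalent of a $\sigma$-sentence in ${\approx}\mathrm{EP}^k$ of size at most $m$. If $k\ge2$ and $\sigma$ has a symbol of arity at least two, then $f(m)=2^{\Theta(m)}$. Otherwise $f$ is bounded.*

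*The same holds with $\mathrm{EP}^k$ sentences or $k$-variable circuits as targets.*

For negation-free $k$-variable targets, this also raises the exponent in the bound of [BC19] from $m^{1/14}$ to $\Omega(m)$.

**Scope.** Our bounds concern targets with the same number $k$ of variables as the $\mathrm{EP}^k$ equivalent. The negation-free bound of [BC19] also tolerates spare variables. We prove no such extension for targets with negation, and our own sentences become short with one more variable.

### 1.2 Limits of the earlier arguments

**Monotone circuits.** Berkholz and Chen convert a negation-free sentence into a monotone Boolean circuit for the clique problem and apply Razborov's theorem [Raz85]. A target with negation yields a general Boolean circuit, for which no superpolynomial bound is known.

**Pebble games.** These bound quantifier depth. The right side of (2) has depth $O_k(n)$, so a depth bound cannot be exponential.

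**Fold counting.** Uezato and Nakamura [UN26] handle unrestricted complement in the calculus of relations as follows. They fix a *reference structure*, a complete graph with exponentially many edge colors in which every two-edge color pattern occurs. A *fold* removes one color at one vertex and thereby changes the answer to a query. The effect of a fold on Boolean gates is predictable, and each composition *notices* at most two folds. Since every fold must be noticed, there are exponentially many compositions.

We reuse this counting, but their reference structure does not fit our problem, for two reasons.

- A sentence like $\Phi_{k,n}$ stays true when witnesses are removed at one vertex, because the same pattern occurs elsewhere. We need a reference structure that omits the pattern everywhere.
- With $k$ variables, the information that a fold changes must belong to a $(k-1)$-tuple. For large $k$, a binary relation cannot color such tuples directly.

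### 1.3 Technical overview

Our structures are essentially bipartite graphs. One part consists of **centers**, each of a sort $i\in[r]=\{1,\dots,r\}$. The other consists of **satellites**, each with a label and a side. A **hub** is an $r$-tuple of centers with pairwise different sorts. To make $\Phi_{k,n}$ false, we must *block* some side for every hub and every label: no satellite with that label and side may be adjacent to the whole hub.

**Our technique: nested guards.** Every center has a hidden *address*, a word over $A$ whose positions we call *levels*. A side $s\in A^r\setminus\{\bar0\}$ *guards*, at level $\ell$, the hubs whose addresses are zero before level $\ell$ and spell $s$ at level $\ell$.

A satellite on that side avoids these hubs by choosing one sort $i$ and refusing the centers of sort $i$ whose addresses begin with $0^{\ell-1}s_i$. The choice of sort is free, so any $r-1$ centers still have common neighbors of every label and side. Conversely, $r$ satellites refuse at most $r$ letters at a level, so they still have common neighbors of every sort.

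#### 1.3.1 Folding the reference structure

The guards block every hub whose addresses are not all zero. We *close* a label at level $e$ by stopping its guards there and letting one of the sides $+,-$ block the hubs that are still zero up to level $e$.

In the reference structure all labels are closed, and the sentence is false. A fold reopens a label that was closed at the last level. This adds edges only at centers with the all-zero address, and it makes the sentence true.

#### 1.3.2 Circuits see only the first levels

We fix the closing levels while passing through the circuit. At each point, all gates processed so far can be predicted from the first $d$ levels of the hidden data, however the remaining labels are later closed. Boolean gates preserve this property.

#### 1.3.3 Each quantifier notices few labels

A quantifier extends $r$ vertices by one more. The outcome is predictable except in one case: the $r$ vertices form a hub that is zero up to level $d$, and the quantifier seeks a common neighbor whose label is still open.

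If some such neighbor would satisfy the quantified formula, we close its label at level $d+1$ and block a side other than its own. This gives a witness to every hub that remains zero. The label is then *noticed*. A hub can be assigned to the variables in $r!$ orders, and each order uses up at most one label.

**Summary.** A circuit with fewer than $2^n/r!$ quantifiers leaves some label unnoticed. The fold of that label changes the truth value of the sentence but not the output of the circuit.

### 1.4 Further results

**Nonrecursive Datalog.** If the source may share subqueries, labels can be exponentially long.

**Theorem 1.3 (§5.2).** *Fix $k\ge2$. Consider Boolean nonrecursive Datalog programs of size at most $m$ over one binary relation whose query is expressible in $\mathrm{EP}^k$. The worst-case size of a smallest equivalent $k$-variable circuit is $2^{2^{\Theta(m)}}$.*

**Relational algebra.** Set difference does not shorten query plans of minimum arity to subexponential size.

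**Corollary 1.4 (§5.3).** *Every relational algebra plan for $\widehat\Phi_{k,n}$ whose intermediate relations have arity at most $k$ contains at least $2^n/k!$ projections, even with difference and shared subplans. No such plan has arity at most $k-1$.*

### 1.5 Related work

**Succinctness of the variable hierarchy.** Grohe and Schweikardt [GS05] separated $\mathrm{FO}^4$ from $\mathrm{FO}^3$ on linear orders, building on the formula-size games of Adler and Immerman [AI03]. Vinall-Smeeth [Vin24] proved an exponential gap between $\mathrm{FO}^{k+1}$ and $\mathrm{FO}^k$ for every $k\ge3$, using relations of higher arity. These results concern syntax trees and general first-order sources, so they do not bound the cost of compiling EP sentences.

Closest to our work, [UN26] gives an EP query with two free variables, over a growing signature, that needs exponentially many quantifiers in $\mathrm{FO}^2$. Its sentence version uses universal quantifiers.

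**Lower-bound methods.** The scheme of a reference structure, folds, predictions and gatewise counting is due to [UN26]. Our witness lemma is the usual probabilistic argument for extension axioms [Fag76]. That a hidden partition can exclude a subgraph while preserving small extension axioms is familiar from clique-free graphs [KPR87]. Fixing the structure gate by gate is an adversary argument, as for decision trees. The nested guards are what allow us to combine these ideas on finite graphs for every $k$.

### 1.6 Organization

Section 2 defines circuits and the label formulas. Section 3 proves the lower bound for $\Phi_{k,n}$. Section 4 removes the unary relations and proves Theorem 1.1. Section 5 derives the remaining results.

## 2 Preliminaries

### 2.1 Formulas and circuits

Structures are relational and nonempty, and equality is available. EP formulas are built from atoms with $\land$, $\lor$ and $\exists$. A superscript $k$ limits the number of variable names, which may be rebound.

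A **$k$-variable circuit** is a finite directed acyclic graph with an output gate. On a structure with domain $V$, each gate computes a subset of $V^k$, viewed as a set of assignments to $v_1,\dots,v_k$. There are four kinds of gates.

- An *atom* is a relation symbol or equality applied to variables among $v_1,\dots,v_k$.
- A *Boolean gate* applies any Boolean function pointwise to its operands.
- A *substitution gate*, for a map $\rho:[k]\to[k]$, accepts $\bar u$ if its operand accepts $(u_{\rho(1)},\dots,u_{\rho(k)})$.
- A *quantifier gate* $\exists^{\ge t}v_j\,h$, with $t\ge1$, accepts $\bar u$ if at least $t$ values of coordinate $j$ make $h$ true.

The size of a circuit is its number of gates. Every $\mathrm{FO}^k$ formula is a circuit with one quantifier gate per quantifier, since $\forall$ abbreviates $\neg\exists\neg$. For a sentence $\Phi$, the notation $C\equiv_{\mathrm{fin}}\Phi$ means that on every finite structure and under every assignment, the output of $C$ is the truth value of $\Phi$.

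We use the following published upper bounds. They are not needed for Theorem 1.1.

**Proposition 2.1 ([BC19, §§2–3]).** *There is a polynomial $q$ such that, for every $k\ge1$, each sentence of size $m$ in ${\approx}\mathrm{EP}^k$ has an $\mathrm{EP}^k$ equivalent of size at most $2^mq(m)$. If the signature is finite, and either $k=1$ or all symbols have arity at most one, the size can be bounded by a constant depending only on the signature.*

### 2.2 Reading labels

Besides $X_i$ and $Y_s$, we use eight unary symbols $B_{j,b}$, where $b\in\{0,1\}$ and $j$ is read modulo $4$. Put

$$
\mathrm{Link}_j(u,u'):=\begin{cases}E(u',u)&j\text{ odd},\\E(u,u')&j\text{ even},\end{cases}
$$

$$
\mathrm{Lab}_\lambda(u_0):=\exists u_1\cdots\exists u_n\bigwedge_{j=1}^n\bigl(\mathrm{Link}_j(u_{j-1},u_j)\land B_{j,\lambda_j}(u_j)\bigr).
$$

Moving the quantifiers inward expresses $\mathrm{Lab}_\lambda$ with two variable names.

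Let $\mathrm{Same}_{n+1}$ be the empty conjunction, and for $j\le n$ put

$$
\mathrm{Same}_j(u,v):=\exists u'\Bigl(\mathrm{Link}_j(u,u')\land\exists v'\Bigl(\mathrm{Link}_j(v,v')\land\Bigl[\bigvee_{b}\bigl(B_{j,b}(u')\land B_{j,b}(v')\bigr)\Bigr]\land\mathrm{Same}_{j+1}(u',v')\Bigr)\Bigr).
$$

Define $\mathrm{Same}:=\mathrm{Same}_1$. Three names suffice, because $v'$ can take the name of $u$. Distributing the $n$ disjunctions gives (1) on all structures.

## 3 The main exponential lower bound

We construct the structures (§3.1) and define predictions (§3.2). We then analyze extensions by one vertex (§3.3), bound what one quantifier can notice (§3.4), and count (§3.5).

Throughout, $N=|\Lambda|=2^n$, and $t\ge1$ is a fixed upper bound on the thresholds of all quantifier gates considered.

### 3.1 The structures

For an integer $M$ chosen below, the domain consists of:

- **centers** $(i,w,a)$, with sort $i\in[r]$, address $w\in A^N$ and copy number $a\in[M]$;
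- **satellites** $(\lambda,s,c,a)$, with label $\lambda\in\Lambda$, side $s\in\Sigma$, choice word $c\in[r]^N$ and copy number $a\in[M]$;
- **fixed vertices** $p_{\lambda,j}$, for $\lambda\in\Lambda$ and $j\in[n]$.

We call $w$ and $c$ *hidden words* and their positions *levels*. Vertices that differ only in their copy number form a *class*.

**Lemma 3.1 (Many witnesses).** *For large enough $M$, there is a bipartite graph $G$ between centers and satellites with the following property. For every class, every set $U$ of at most $r$ vertices in the opposite part, and every $U'\subseteq U$, at least $t+r$ members of the class have neighborhood exactly $U'$ within $U$.*

*Proof.* Include each possible edge independently with probability $1/2$. For a fixed class and fixed $U,U'$, the number of suitable members is binomial with mean at least $M2^{-r}$. If $M\ge2^{r+1}(t+r)$, the Chernoff bound shows that this number is below $t+r$ with probability at most $\exp(-M2^{-r-3})$. The number of choices of a class, $U$ and $U'$ is polynomial in $M$. A union bound finishes the proof. ∎

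Fix such $M$ and $G$.

**Schedules and guards.** A **schedule** $S$ assigns to some labels $\lambda$ a level $e(\lambda)\in[N]$ and a sign $\varepsilon(\lambda)\in\{+,-\}$. These labels are **closed**. The others are **open**, and for them we put $e(\lambda)=\infty$. For $\ell\in[N]$, define the **guard**

$$
\gamma_S(\lambda,s,\ell):=\begin{cases}
s&\text{if }s\in A^r\setminus\{\bar0\}\text{ and }\ell\le e(\lambda),\\
\bar0&\text{if }\ell=e(\lambda)\text{ and }s=\varepsilon(\lambda),\\
\text{undefined}&\text{otherwise.}
\end{cases}
$$

A center $(i,w,a)$ and a satellite $(\lambda,s,c,a')$ **clash at level $\ell$** if

$$
\gamma=\gamma_S(\lambda,s,\ell)\text{ is defined},\qquad c_\ell=i,\qquad\text{and}\qquad w\text{ begins with }0^{\ell-1}\gamma_i. \tag{3}
$$

In the structure $\mathcal M_S$, the relation $E$ contains:

- $(x,y)$, for every center $x$ and satellite $y$ that are adjacent in $G$ and clash at no level;
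- $(p_{\lambda,1},y)$, for every satellite $y$ with label $\lambda$;
- one edge between $p_{\lambda,j-1}$ and $p_{\lambda,j}$ for $2\le j\le n$, directed from the odd index to the even one.

The relation $X_i$ holds on the centers of sort $i$, and $Y_s$ on the satellites of side $s$. The vertex $p_{\lambda,j}$ satisfies $B_{j,\lambda_j}$. No other atoms hold, apart from equalities.

### 3.2 Types, stages and predictions

Let $0\le d\le N$. The **$d$-type** of a center is its sort together with the first $d$ letters of its address. That of a satellite is its label, its side, and the first $d$ letters of its choice word. That of a fixed vertex is the vertex itself.

The $d$-type of a tuple records the $d$-types of its entries, the equalities among them, and which of its centers are adjacent to which of its satellites. It determines the $d'$-type for every $d'\le d$. Our structures have the following property.

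> **(F)** The domain does not depend on $S$. The truth value of each atom at a tuple of $\mathcal M_S$ is a function of the tuple's $0$-type, and this function does not depend on $S$.

Sections 3.2–3.4 use nothing else about the fixed vertices or the unary relations.

A **stage** is a pair $(P,d)$, where the schedule $P$ closes labels only at levels at most $d$. A schedule $S$ **extends** $(P,d)$ if the labels that it closes at levels at most $d$ are exactly those closed by $P$, with the same levels and signs. In that case

$$
\gamma_S(\lambda,s,\ell)=\gamma_P(\lambda,s,\ell)\qquad\text{for all }\ell\le d.
$$

Thus clashes at levels at most $d$ depend only on the stage and on $d$-types.

A stage $(P',d')$ is **later** than $(P,d)$ if $d'\ge d$ and $P'$ extends $(P,d)$. Every schedule extends the **initial stage** $(\varnothing,0)$.

A **prediction** for a gate at stage $(P,d)$ is a Boolean function on $d$-types of $k$-tuples that gives the value of the gate in $\mathcal M_S$ for *every* $S$ extending $(P,d)$. A gate that has a prediction is **determined** at that stage.

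**Lemma 3.2 (Closure of determined gates).** *Atoms are determined at the initial stage. A gate determined at one stage is determined at every later stage. A Boolean or substitution gate is determined at any stage at which its operands are determined.*

*Proof.* The first claim is (F). For the second, a schedule extending the later stage extends the earlier one, and the longer type determines the shorter. For the third, combine the operands' predictions pointwise, and note that the $d$-type of $\bar u$ determines that of $(u_{\rho(1)},\dots,u_{\rho(k)})$. ∎

### 3.3 Extensions by one vertex

Fix a stage $(P,d)$ with $d<N$, and let $\tau$ be the $d$-type of a tuple $\bar u$ with at most $r$ entries. A vertex is **new** for $\bar u$ if it is a center or satellite that does not occur in $\bar u$.

An **extension** $\theta$ of $\tau$ specifies the $d$-type of a new vertex $v$ and its neighbors among the entries in the opposite part. We call these its *required neighbors*. Thus $\theta$ is a possible $d$-type of $(\bar u,v)$.

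The extension is **admissible** if $v$ clashes with no required neighbor at a level at most $d$. This depends only on $\theta$ and the stage. Every extension realized in a structure $\mathcal M_S$ with $S$ extending the stage is admissible.

A center is **$d$-inner** if its address begins with $0^d$. A **$d$-hub** is a hub all of whose entries are $d$-inner. There are exactly $r!$ different $d$-types of $d$-hubs, one for each *order* of the sorts.

An extension is **critical** if all of the following hold:

- $\bar u$ is a $d$-hub;
- $v$ is a satellite whose label is open in $P$;
- all $r$ entries of $\bar u$ are required neighbors.

**Lemma 3.3 (Noncritical extensions).** *Let $S$ extend $(P,d)$, where $d<N$. Over every tuple of $\mathcal M_S$ with at most $r$ entries, every admissible noncritical extension is realized by at least $t$ new vertices.*

*Proof.* It suffices to complete the hidden word of $v$ so that $v$ clashes with no required neighbor at a level greater than $d$. By admissibility, it then clashes with none of them at any level. Apply Lemma 3.1 to the resulting class, with $U$ the entries in the opposite part and $U'$ the required neighbors. The edges to $U'$ survive in $\mathcal M_S$, and non-edges remain non-edges. At least $t$ of the $t+r$ vertices obtained are new.

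Suppose that $v$ is a center. If it is not $d$-inner, then (3) excludes clashes at levels greater than $d$, and any completion works. If it is $d$-inner, each required neighbor excludes at most one letter at level $d+1$. There are at most $r$ such neighbors, and $A$ has $r+1$ nonzero letters. Choose a nonzero letter that is not excluded. There is then no clash at level $d+1$. There is none later, because $v$ is not $(d+1)$-inner.

Suppose that $v$ is a satellite. If its label is closed in $P$, it has no guard at a level greater than $d$, and any completion works. Otherwise, there is a sort $i$ such that no required neighbor is a $d$-inner center of sort $i$. If there were no such sort, the required neighbors would fill all $r$ entries and form a $d$-hub, making the extension critical. Put $c_\ell=i$ for all $\ell>d$. By (3), at these levels $v$ clashes only with $d$-inner centers of sort $i$. ∎

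A critical extension can be made available by closing its label.

**Lemma 3.4 (Closing one label).** *Let $\theta$ be an admissible critical extension of $\tau$ at stage $(P,d)$, where $d<N$, with label $\lambda$ and side $s$. Obtain $P'$ from $P$ by closing $\lambda$ at level $d+1$ with a sign different from $s$. If $S$ extends $(P',d+1)$, then over every $(d+1)$-hub of $\mathcal M_S$ with $d$-type $\tau$, at least $t$ new vertices realize $\theta$.*

*Proof.* The satellite has no guard at a level greater than $d+1$. If $s\in\{+,-\}$, it has none at level $d+1$ either, by the choice of sign.

Otherwise its guard at level $d+1$ is $s\ne\bar0$. Choose $c_{d+1}=i$ with $s_i\ne0$. Every address in the hub has the letter $0$ at that level, so there is no clash. In both cases, apply Lemma 3.1 as in the preceding proof. ∎

### 3.4 Each quantifier notices at most $(k-1)!$ labels

**Lemma 3.5 (One quantifier).** *Let $g=\exists^{\ge t'}v_j\,h$ with $t'\le t$. Suppose that $h$ is determined at $(P,d)$ and that $d+r!<N$. Then $g$ is determined at a later stage $(P',d')$ such that $d'\le d+r!$ and $P'$ closes exactly $d'-d$ labels more than $P$.*

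We say that $g$ **notices** these additional labels.

*Proof.* The value of $g$ depends only on the $r$ coordinates other than $j$. Write $\bar u$ for their values and $h(\bar u,v)$ for the value of the operand.

*Choosing the stage.* Examine the $r!$ orders of the sorts one at a time. Let $(P_\pi,d_\pi)$ be the current stage when the order $\pi$ is examined. By Lemma 3.2, $h$ has a prediction at this stage; fix one. Consider the $d_\pi$-type of the $d_\pi$-hubs with order $\pi$.

- If the prediction is true on some admissible critical extension of this type, call $\pi$ *positive*. Choose one such extension and pass to the stage given by Lemma 3.4.
- Otherwise, call $\pi$ *negative* and keep the stage.

Each positive order uses one level and closes one label. The final stage $(P',d')$ therefore meets the numerical claims, and $d'<N$.

*Predicting $g$.* Fix a prediction for $h$ at $(P',d')$. Let $S$ extend $(P',d')$, and let $\bar u$ be an $r$-tuple of $\mathcal M_S$. The following three cases depend only on the $d'$-type of $\bar u$.

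**Case 1: $\bar u$ is a $d'$-hub with a positive order $\pi$.** It is then a $(d_\pi+1)$-hub. By Lemma 3.4, at least $t$ vertices realize the extension chosen for $\pi$, and $h$ is true at each of them. So $g$ is true.

**Case 2: Case 1 does not apply, and the prediction for $h$ is true on an admissible noncritical extension of the $d'$-type of $\bar u$.** By Lemma 3.3, $g$ is true.

**Case 3: neither case applies.** We claim that $h(\bar u,v)$ is false for every new vertex $v$. The $d'$-type of $(\bar u,v)$ is realized, hence admissible. If it is noncritical, $h$ is false because Case 2 does not apply.

If it is critical, then $\bar u$ is a $d'$-hub, and its order $\pi$ is negative. A $d'$-hub is a $d_\pi$-hub, and a label open in $P'$ is open in $P_\pi$. Hence the $d_\pi$-type of $(\bar u,v)$ is an admissible critical extension at $(P_\pi,d_\pi)$. The prediction examined for $\pi$ is false on it. This proves the claim.

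Thus only entries of $\bar u$ and fixed vertices can be witnesses. For each such $v$, the $d'$-type of $\bar u$ determines that of $(\bar u,v)$. It also determines which of these vertices coincide. It therefore determines the exact number of witnesses, and hence the value of $g$. ∎

**Proposition 3.6 (An unnoticed fold).** *Let $C$ be a $k$-variable circuit with thresholds at most $t$ and $r!\,g_\exists(C)<N$. There are schedules $S_0$ and $S_\lambda$ such that:*

1. *$S_0$ closes every label;*
2. *$S_\lambda$ differs from $S_0$ only in leaving one label $\lambda$ open;*
3. *$C$ has the same output in $\mathcal M_{S_0}$ and $\mathcal M_{S_\lambda}$ at every tuple of fixed vertices.*

*Proof.* Start at the initial stage and process the gates in topological order. Use Lemma 3.5 for quantifier gates and Lemma 3.2 for the others. After $q$ quantifier gates we have $d\le r!\,q$, so the hypothesis $d+r!<N$ holds whenever it is needed.

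At the end, the output gate is determined at a stage $(P,d)$ with $d<N$, and $P$ closes exactly $d$ labels. Some label $\lambda$ is therefore still open. Let $S_0$ close all labels open in $P$ at level $N$ with sign $+$. Let $S_\lambda$ do the same except for $\lambda$.

Since $N>d$, both schedules extend $(P,d)$. A tuple of fixed vertices has the same $d$-type in both structures, so the output has the same value there. ∎

We call $\mathcal M_{S_0}$ the **reference structure** for $C$, and $\mathcal M_{S_\lambda}$ its **fold** at $\lambda$. The fold only adds edges, from centers with address $0^N$ to satellites with label $\lambda$ and side $+$.

### 3.5 The tests and the lower bound

**Lemma 3.7 (The tests).** *$\mathcal M_S\models\Phi_{k,n}$ if and only if $S$ leaves some label open.*

*Proof.* First, a satellite with label $\lambda$ satisfies $\mathrm{Lab}_\mu$ exactly when $\mu=\lambda$. Its only neighbor with a $B$-predicate is $p_{\lambda,1}$. The only possible neighbor of $p_{\lambda,j}$ with a predicate $B_{j+1,b}$ is $p_{\lambda,j+1}$, because $j-1\not\equiv j+1\pmod4$. So any witnessing path is the path of $\lambda$, and that path spells $\lambda$.

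By (1), $\Phi_{k,n}$ therefore holds exactly when there are a hub and a label $\lambda$ such that, on every side, some satellite with label $\lambda$ is adjacent to the whole hub.

Suppose that $\lambda$ is open, and take a hub with all addresses $0^N$. For $s\in\{+,-\}$ there are no guards. For any other $s$, take the constant choice word $i\cdots i$ with $s_i\ne0$; it causes no clash with this hub. Lemma 3.1 supplies a common neighbor on every side, so $\Phi_{k,n}$ is true.

Now suppose that every label is closed. Take any label $\lambda$ and any hub, and let $w^i$ be the address of its center of sort $i$. Choose a side $s$ and a level $\ell$ as follows.

- If all $w^i$ begin with $0^{e(\lambda)}$, put $\ell=e(\lambda)$ and $s=\varepsilon(\lambda)$.
- Otherwise, let $\ell\le e(\lambda)$ be the first level at which some $w^i$ is nonzero, and put $s=(w^1_\ell,\dots,w^r_\ell)$.

In both cases $\gamma=\gamma_S(\lambda,s,\ell)$ is defined, and $w^i$ begins with $0^{\ell-1}\gamma_i$ for every $i$. Every satellite with label $\lambda$ and side $s$ thus clashes with the center of sort $c_\ell$. None is adjacent to the whole hub, so $\Phi_{k,n}$ is false. ∎

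**Theorem 3.8.** *Every $k$-variable circuit $C\equiv_{\mathrm{fin}}\Phi_{k,n}$ satisfies $g_\exists(C)\ge2^n/(k-1)!$.*

*Proof.* Choose $t$ at least as large as every threshold in $C$. If the bound fails, Proposition 3.6 gives two finite structures on which $C$ has the same output. By Lemma 3.7, $\Phi_{k,n}$ is false in one and true in the other. ∎

## 4 Over a single binary relation

We replace each unary relation by edges into a directed path. The decoding formulas must be existential-positive and must use only two variables.

**The encoding.** List the unary symbols as $U_1,\dots,U_a$ and put $L=a+3$. These numbers depend only on $k$. Obtain $\widehat{\mathcal M}_S$ from $\mathcal M_S$ in three steps.

1. Add fixed vertices $o_0,\dots,o_L$ and the edges $(o_{h-1},o_h)$ for $h\in[L]$.
2. For every $v\in U_j$, add the edges $(v,o_{j+2})$ and $(v,o_L)$.
3. Discard the unary relations.

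**Two-variable decoders.** Let $\mathrm{Pos}_h(w)$ say that $w$ has an incoming directed walk of length $h$ and an outgoing directed walk of length $L-h$. Put

$$
\widehat U_j(v):=\exists w\,\bigl(E(v,w)\land\mathrm{Pos}_{j+2}(w)\bigr)\land\exists w\,\bigl(E(v,w)\land\mathrm{Pos}_L(w)\bigr).
$$

This is an $\mathrm{EP}^2$ formula of size $O_k(1)$.

**Lemma 4.1.** *In $\widehat{\mathcal M}_S$, the formula $\widehat U_j$ defines exactly the set $U_j$ of $\mathcal M_S$.*

*Proof.* Every edge of $\mathcal M_S$ leads from a center or an odd-indexed path vertex to a satellite or an even-indexed path vertex. So $\mathcal M_S$ has no directed walk of length two.

A walk in $\widehat{\mathcal M}_S$ that starts at an old vertex uses at most one old edge. It may then enter some $o_h$ with $h\ge3$ and follow at most $L-3$ further edges. Its length is thus at most $L-1$. Hence $o_0,\dots,o_L$ is the only walk of length $L$, and $\mathrm{Pos}_h$ defines $\{o_h\}$.

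The claim for old vertices follows. No $o_h$ satisfies $\widehat U_j$, since it has at most one outgoing edge and $j+2\ne L$. ∎

*Proof of Theorem 1.1.* Obtain $\widehat\Phi_{k,n}$ from $\Phi_{k,n}$ by replacing each $U_j$ with $\widehat U_j$. Each decoder rebinds one existing variable name within its own scope. The result is therefore an $\mathrm{EP}^{k+1}$ sentence of size $O_k(n)$. The same substitution in (2) gives an equivalent $\mathrm{EP}^k$ sentence.

Every quantified variable of $\Phi_{k,n}$ is required to satisfy some unary atom. By Lemma 4.1, its witnesses in $\widehat{\mathcal M}_S$ are old vertices, on which $E$ is unchanged. Consequently,

$$
\widehat{\mathcal M}_S\models\widehat\Phi_{k,n}\iff\mathcal M_S\models\Phi_{k,n}.
$$

The added vertices are fixed, and the added edges depend only on $0$-types. So the structures $\widehat{\mathcal M}_S$ satisfy (F), and Proposition 3.6 holds for them. Together with Lemma 3.7, it gives the bound exactly as in Theorem 3.8. ∎

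## 5 Further bounds

### 5.1 The classification of finite signatures

*Proof of Theorem 1.2.* Proposition 2.1 gives all upper bounds, for each of the three kinds of target.

For the lower bound, let $k\ge2$ and let $R\in\sigma$ have arity at least two. Replace $E(u,v)$ in $\widehat\Phi_{k,n}$ by $R(u,v,\dots,v)$. Given a circuit for the resulting sentence, replace each atom $R(u_1,\dots,u_b)$ by

$$
E(u_1,u_2)\land u_2=u_3\land\dots\land u_{b-1}=u_b,
$$

and replace the atoms of all other relation symbols by false. This gives a circuit for $\widehat\Phi_{k,n}$ with the same number of quantifier gates.

For a size bound $m$, take $n=\lfloor m/c_k\rfloor$, where $|\widehat\Phi_{k,n}|\le c_kn$. Theorem 1.1 gives $f(m)\ge2^{\Omega(m)}$. ∎

### 5.2 Nonrecursive Datalog

A nonrecursive Datalog program defines predicates one after another. Each predicate has finitely many rules, whose bodies are conjunctions of atoms over the input and earlier predicates. The size of a program is its number of predicate and variable occurrences.

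*Proof of Theorem 1.3.* For the lower bound, let $n=4\cdot2^h$. Consider the relation on pairs

$$
\mathrm{Step}_j(u,v;u',v'):=\mathrm{Link}_j(u,u')\land\mathrm{Link}_j(v,v')\land\bigvee_b\bigl(B_{j,b}(u')\land B_{j,b}(v')\bigr).
$$

It depends only on $j$ modulo $4$. Let $T_0$ be the composition of $\mathrm{Step}_1,\dots,\mathrm{Step}_4$, and put

$$
T_{i+1}(u,v;u'',v'')\leftarrow T_i(u,v;u',v'),\ T_i(u',v';u'',v'').
$$

Then $\mathrm{Same}(y,z)\equiv\exists u\,\exists v\,T_h(y,z;u,v)$.

The decoders and the rest of $\widehat\Phi_{k,n}$ need rules of total size $O_k(1)$. Thus a program of size $O_k(h+1)$ defines $\widehat\Phi_{k,n}$. By Theorem 1.1, every equivalent $k$-variable circuit has at least $2^{2^{h+2}}/(k-1)!$ quantifier gates.

For the upper bound, unfold the predicates in order into EP formulas. If the rules for a predicate have size $m_i$, unfolding it increases the largest formula size by a factor $O(m_i)\le2^{O(m_i)}$. The program therefore has an equivalent EP sentence of size $2^{O(m)}$. Proposition 2.1 gives an $\mathrm{EP}^k$ equivalent of size $2^{2^{O(m)}}$. ∎

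### 5.3 Relational algebra

A plan is a directed acyclic graph of natural joins, equality selections, renamings, unions, differences and projections.

*Proof of Corollary 1.4.* Store each intermediate relation in the first coordinates of a $k$-tuple and ignore the remaining coordinates. If all arities are at most $k$, then every operation other than projection is expressed by atoms, Boolean gates and substitutions. A projection needs at most $k$ quantifier gates. A plan with $p$ projections thus gives a circuit with $g_\exists(C)\le kp$, and Theorem 1.1 yields $p\ge2^n/k!$.

A plan of arity at most $k-1$ similarly gives a $(k-1)$-variable circuit. Its quantifiers extend tuples with only $r-1$ entries, so no extension is critical. Cases 2 and 3 in the proof of Lemma 3.5 then show that every gate is determined at the initial stage. The output at a tuple of fixed vertices is therefore the same in all structures $\widehat{\mathcal M}_S$. But $\widehat\Phi_{k,n}$ is true in some of them and false in others. ∎

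In particular, $k$ is the least number of variables with which $\widehat\Phi_{k,n}$ can be expressed. Theorem 1.1 thus bounds the cost of reaching the optimal number of variables.

## References

[AI03] M. Adler and N. Immerman. An $n!$ lower bound on formula size. *ACM Transactions on Computational Logic* 4(3), 2003.

[BC19] C. Berkholz and H. Chen. Compiling existential positive queries to bounded-variable fragments. *PODS*, 2019. arXiv:2611.26869.

[BoC14] S. Bova and H. Chen. The complexity of width minimization for existential positive queries. *ICDT*, 2014.

[BoC19] S. Bova and H. Chen. How many variables are needed to express an existential positive query? *Theory of Computing Systems* 63, 2019.

[Che14] H. Chen. On the complexity of existential positive queries. *ACM Transactions on Computational Logic* 15(1), 2014. arXiv:1206.3902.

[DKV02] V. Dalmau, Ph. G. Kolaitis and M. Y. Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. *CP*, 2002.

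[Fag76] R. Fagin. Probabilities on finite models. *Journal of Symbolic Logic* 41(1), 1976.

[GS05] M. Grohe and N. Schweikardt. The succinctness of first-order logic on linear orders. *Logical Methods in Computer Science* 1(1), 2005.

[KPR87] Ph. G. Kolaitis, H. J. Prömel and B. L. Rothschild. $K_{l+1}$-free graphs: asymptotic structure and a 0-1 law. *Transactions of the AMS* 303(2), 1987.

[Raz85] A. A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. *Doklady Akademii Nauk SSSR* 281, 1985.

[SY80] Y. Sagiv and M. Yannakakis. Equivalences among relational expressions with the union and difference operators. *Journal of the ACM* 27(4), 1980.

[UN26] Y. Uezato and Y. Nakamura. An exponential succinctness gap between three-variable logic and the calculus of relations. arXiv:2609.26778, 2026.

[Var95] M. Y. Vardi. On the complexity of bounded-variable queries. *PODS*, 1995.

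[Vin24] H. Vinall-Smeeth. From quantifier depth to quantifier number: separating structures with $k$ variables. *LICS*, 2024. arXiv:2311.15885.
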